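# Tree Spanners of Stretch Three - Chordal graphs and general graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A tree $t$-spanner of a graph $G$ is a spanning tree in which no distance exceeds $t$ times the distance in $G$. Cai and Corneil [SIAM J. Discrete Math. 1995] showed that deciding whether one exists takes linear time for $t\le 2$ and is NP-complete for every $t\ge 4$. They left the case $t=3$ open. We settle this case, and determine where it becomes hard.

- We give an $O(n^2m^2)$ time algorithm that finds a tree 3-spanner of a *chordal* graph with $n$ vertices and $m$ edges, or reports that there is none. This answers a question of Brandstädt, Dragan, Le and Le [TCS 2004], who proved NP-completeness on chordal graphs for every $t\ge4$.

- We prove that on *general* graphs TREE 3-SPANNER is NP-complete. Hardness persists when the tree is required to have diameter at most 6. This is tight, since Papoutsakis solved the problem for diameter at most 5 in polynomial time.

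- We prove that the problem remains NP-complete on graphs with no induced cycle of length more than four. The complexity of TREE $t$-SPANNER is thereby determined for every $t$ and every bound on the length of induced cycles.

## 1 Introduction

Let $G$ be a connected unweighted graph with $n$ vertices and $m$ edges, and let $D_G$ be its shortest path distance. A spanning tree $T$ of $G$ is a *tree $t$-spanner* if $D_T(x,y)\le t\cdot D_G(x,y)$ for all vertices $x,y$. Summing along a shortest path shows that it suffices to check this for the edges $xy$ of $G$. The tree is an *additive $r$-spanner* if $D_T(x,y)\le D_G(x,y)+r$ for all $x,y$. The TREE $t$-SPANNER problem asks whether a given graph has a tree $t$-spanner. A graph is *$c$-chordal* if it has no induced cycle of length more than $c$, and *chordal* if it is 3-chordal.

Spanners arose in the design of synchronizers for distributed networks [17], and tree spanners are the sparsest ones. Cai and Corneil [5] gave a linear time algorithm for TREE 2-SPANNER and proved that TREE $t$-SPANNER is NP-complete for every fixed $t\ge4$. The case $t=3$ has since been studied on restricted inputs. It is solvable in polynomial time on planar graphs [7], on apex-minor-free graphs [6] and on graphs of bounded degree [9, 16]. Papoutsakis [15] showed that tree 3-spanners of diameter at most 5 can be found in polynomial time in any graph.

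Brandstädt *et al.* [4] proved that the hardness for $t\ge4$ holds already on chordal graphs. For $t=3$ they solved several subclasses, including chordal graphs of diameter at most 2. They left the chordal case open, even for undirected path graphs that are strongly chordal. We know of no earlier solution to either the general or the chordal case.

Our starting point is a method of Fellows, Fomin, Lokshtanov, Losievskaja, Rosamond and Saurabh [8] for embedding a graph metric into the line or into a given tree of bounded degree. They view an embedding through a window of bounded radius. No edge can jump over the window, so every connected piece outside it lies in a single direction. Consequently, partial embeddings that agree on their overlaps can be glued together, and one side of a window can be summarized for the other by a short list of types. They do not consider spanning trees, and their running time depends on the degree bound, which limits the number of ways to fill a window.

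Can the method work without a degree bound? In a chordal graph the natural windows are the subtrees spanned by the maximal cliques. These are double stars, and a clique may be divided between the two centers in exponentially many ways. We show that the divisions which can be extended into one side of the graph are closed under union and intersection. An exponentially long list of types can therefore be stored as a quadratic number of implications.

**Theorem 1.1.** *Given a chordal graph $G$, we can find a tree 3-spanner of $G$, or decide that none exists, in time $O(n^2m^2)$.*

Every strongly chordal graph has a tree 4-spanner that can be found in linear time [3]. So Theorem 1.1 and [5] also give a polynomial time algorithm that finds a spanning tree of minimum stretch in a strongly chordal graph.

What happens in general graphs? A connected piece outside a window must still lie in a single direction, but it may be free to choose that direction. We construct a gadget on nine vertices in which the three available choices impose three incomparable demands on the rest of the graph. This is enough to encode a clause.

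**Theorem 1.2.** TREE 3-SPANNER *is NP-complete. Moreover, it is NP-hard to distinguish graphs that have a spanning tree of diameter at most 6 which is an additive 2-spanner from graphs that have no tree 3-spanner.*

An additive 2-spanner is a 3-spanner. Hence it is NP-complete to decide whether a graph has a tree 3-spanner of diameter at most $\delta$, for every fixed $\delta\ge6$. This matches the algorithm of [15] for $\delta\le5$.

One might hope that Theorem 1.1 extends to graphs whose induced cycles are short. The same gadget rules this out.

**Theorem 1.3.** TREE 3-SPANNER *is NP-complete on 4-chordal graphs.*

Together with [4, 5], these theorems give a full classification. For fixed integers $t\ge1$ and $c\ge3$, TREE $t$-SPANNER on $c$-chordal graphs is solvable in polynomial time if $t\le2$ or $t=c=3$, and is NP-complete otherwise.

## 2 An Algorithm for Tree 3-Spanners of Chordal Graphs

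### 2.1 Gluing Windows

A spanning tree of $G$ is a union of spanning trees of its blocks, and the tree path between the ends of an edge stays inside the block of that edge. We may therefore treat the blocks separately. Throughout this section $G$ is chordal and 2-connected, so $m\ge n\ge3$.

We use the following standard facts [2, 10]. The maximal cliques $K_i$ of $G$ have total size $O(n+m)$. They can be arranged, in linear time, as the nodes of a *clique tree*, in which the cliques containing any given vertex form a subtree.

For an edge $ij$ of the clique tree, let $V_{ij}$ be the union of the cliques on the side of $i$, and let $S_{ij}=K_i\cap K_j$. Then $V_{ij}\cap V_{ji}=S_{ij}$. The sets $V_{ij}\setminus S_{ij}$ and $V_{ji}\setminus S_{ij}$ are nonempty, and no edge of $G$ joins them. Since $G$ is 2-connected, $|S_{ij}|\ge2$.

For a tree $W$ and a nonempty set $Y\subseteq V(W)$, let $W\langle Y\rangle$ be the smallest subtree of $W$ containing $Y$. It is the union of the paths of $W$ between vertices of $Y$.

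**Definition 2.1.** *A* window *for a node $i$ is a subgraph $W$ of $G$ that is a tree of diameter at most 3 and contains $K_i$. Windows $W_i$ and $W_j$ for adjacent nodes* agree *if $W_i\langle S_{ij}\rangle=W_j\langle S_{ij}\rangle$.*

A window may use vertices outside its clique, so it is not immediate that gluing windows creates no cycles. The next theorem shows that agreement is enough. It plays the role of Theorem 2.8 in [8].

**Theorem 2.2.** *The graph $G$ has a tree 3-spanner if and only if one can choose a window $W_i$ for every node $i$ so that the windows of adjacent nodes agree. In that case $\bigcup_i W_i\langle K_i\rangle$ is a tree 3-spanner.*

*Proof.* Let $T$ be a tree 3-spanner and put $W_i=T\langle K_i\rangle$. The leaves of $W_i$ lie in the clique $K_i$, so $W_i$ has diameter at most 3. For adjacent nodes $i$ and $j$, both $W_i\langle S_{ij}\rangle$ and $W_j\langle S_{ij}\rangle$ equal $T\langle S_{ij}\rangle$.

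Conversely, suppose that agreeing windows are given. Replace each $W_i$ by $W_i\langle K_i\rangle$, which preserves agreement. We claim that for adjacent nodes $i$ and $j$,
$$V(W_i)\cap V_{ji}\subseteq V(W_i\langle S_{ij}\rangle).\tag{1}$$
The claim is clear for vertices of $S_{ij}$. Any other vertex $w$ of the left-hand side lies in $V_{ji}\setminus S_{ij}$, and is on a path of $W_i$ between two vertices of $K_i\subseteq V_{ij}$. This path is a path of $G$, so following it from $w$ in either direction we reach $S_{ij}$. Thus $w$ is on a path of $W_i$ between two vertices of $S_{ij}$, which proves (1).

We draw two consequences. First, the nodes whose windows contain a vertex $w$ form a subtree. Indeed, fix a node $p$ with $w\in K_p$. Suppose $w\in V(W_i)$ with $i\ne p$, and let $j$ be the neighbor of $i$ towards $p$. Then $w\in V_{ji}$, so by (1) and agreement $w\in V(W_j)$.

Second, the vertices common to adjacent windows $W_i$ and $W_j$ are exactly those of their common subtree $W_i\langle S_{ij}\rangle$. Indeed, every vertex lies in $V_{ji}$ or in $V_{ij}$, so we can apply (1) to $W_i$ or to $W_j$.

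Now root the clique tree and add the windows one at a time, each after its parent. When $W_j$ with parent $i$ is added, the first consequence shows that it meets the earlier windows only in vertices of $W_i$. By the second, these vertices span a subtree common to $W_j$ and the tree built so far. The union is therefore again a tree. At the end we have a spanning tree of $G$. Every edge of $G$ has both ends in some $K_i$, and hence at distance at most 3 in $W_i$. □

### 2.2 Lists of Types

Fix an orientation of every edge of $G$. When we write $e=ab$, the vertex $a$ is the first end of $e$. For a vertex set $Y$, put $Y^e=Y\setminus\{a,b\}$.

**Definition 2.3.** *Let $e=ab$. An* $e$-split *of $Y$ is a set $X\subseteq Y^e$ with $X\subseteq N(a)$ and $Y^e\setminus X\subseteq N(b)$. The tree $W(Y,e,X)$ consists of the edge $ab$, the edges $ax$ for $x\in X$, and the edges $by$ for $y\in Y^e\setminus X$. The* trace *of the split is $\mathrm{tr}(Y,e,X)=W(Y,e,X)\langle Y\rangle$.*

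Every $W(K_i,e,X)$ is a window for $i$. The windows $T\langle K_i\rangle$ in the proof of Theorem 2.2 have this form, because a tree of diameter 1, 2 or 3 has an edge such that all other vertices are leaves adjacent to its ends. From now on we consider only windows of this form. For a nonempty set $S\subseteq K_i$ we have
$$W(K_i,e,X)\langle S\rangle=\mathrm{tr}(S,e,X\cap S).$$

We call the splits $\emptyset$ and $S^e$ of $S$ *extreme*. For a vertex $c$, let $\mathrm{st}(S,c)$ be the star with edges $cx$ for $x\in S\setminus\{c\}$.

**Observation 2.4.** [⋆]¹ *Let $|S|\ge2$, let $e=ab$, and let $X$ be an $e$-split of $S$ with trace $A$.*

1. *$X=\{x\in S^e: ax\in E(A)\}$.*
2. *If $X=S^e$ then $A=\mathrm{st}(S,a)$. If $X=\emptyset$ then $A=\mathrm{st}(S,b)$.*
3. *If $X$ is not extreme and $A=\mathrm{tr}(S,e',X')$, then $e'=e$ and $X'=X$.*

¹ The appendix contains the proofs of the statements marked [⋆].

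Part 3 says that the central edge can change between adjacent windows only at an extreme split. Root the clique tree, and for a node $j$ with parent $i$ write $S_j=S_{ij}$.

**Definition 2.5.** *An $e$-split $X$ of $K_i$ is* feasible *if $W(K_i,e,X)$ extends to a choice of agreeing windows for $i$ and all its descendants. Let $\mathcal F_i(e)$ be the family of feasible $e$-splits of $K_i$. For a non-root node $j$, put*
$$\mathcal P_j(e)=\{X\cap S_j: X\in\mathcal F_j(e)\}.$$
*A tree is* offered *by $j$ if it equals $\mathrm{tr}(S_j,e,X)$ for some edge $e$ and some $X\in\mathcal P_j(e)$. The* typelist *$\mathcal L_j(e)$ is the family of $e$-splits of $S_j$ whose trace is offered by $j$.*

By Theorem 2.2, $G$ has a tree 3-spanner if and only if some family $\mathcal F_i(e)$ at the root is nonempty.

**Lemma 2.6.** *Let $e$ be an edge of $G$.*

1. *For every node $i$, the family $\mathcal F_i(e)$ consists of the $e$-splits $X$ of $K_i$ such that $X\cap S_j\in\mathcal L_j(e)$ for every child $j$ of $i$.*
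2. *For every non-root node $j$, we have $\mathcal L_j(e)=\mathcal P_j(e)\cup\mathcal E_j(e)$, where $\mathcal E_j(e)=\mathcal L_j(e)\cap\{\emptyset,S_j^e\}$.*

*Proof.* The window $W(K_i,e,X)$ extends into the subtree of a child $j$ exactly when $\mathrm{tr}(S_j,e,X\cap S_j)$ is offered by $j$. Agreement is required only between adjacent nodes, so extensions for different children can be chosen independently. This proves part 1.

For part 2, the inclusion $\mathcal P_j(e)\subseteq\mathcal L_j(e)$ holds by definition. Suppose that $X\in\mathcal L_j(e)$ is not extreme. Its trace equals $\mathrm{tr}(S_j,e',X')$ for some $e'$ and some $X'\in\mathcal P_j(e')$. By Observation 2.4(3), $e'=e$ and $X'=X$. □

Call a family of sets, possibly empty, a *lattice* if it is closed under union and intersection of two members. The following lemma replaces the degree bound of [8].

**Lemma 2.7.** *All the families $\mathcal F_i(e)$, $\mathcal P_i(e)$ and $\mathcal L_i(e)$ are lattices.*

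*Proof.* We use induction from the leaves. Let $e=ab$. The $e$-splits of $K_i$ are the sets $X$ with
$$K_i^e\setminus N(b)\subseteq X\subseteq K_i^e\cap N(a),$$
and these form a lattice. The map $X\mapsto X\cap S_j$ commutes with union and intersection. So Lemma 2.6(1) and the induction hypothesis show that $\mathcal F_i(e)$ is a lattice. For the same reason its image $\mathcal P_i(e)$ is a lattice.

By Lemma 2.6(2), $\mathcal L_i(e)$ is obtained from $\mathcal P_i(e)$ by adding some of the sets $\emptyset$ and $S_i^e$. Each of these is comparable with every subset of $S_i^e$. The union and the intersection of two comparable sets are those two sets, so closure is preserved. □

A *clause* over a finite set $U$ is a condition on an unknown set $X\subseteq U$ of one of the forms
$$\text{false},\qquad x\in X,\qquad x\notin X,\qquad x\in X\Rightarrow y\in X,$$
where $x,y\in U$. For a family $\mathcal L$ of subsets of $U$, let $\mathrm{cl}(\mathcal L)$ be the set of clauses satisfied by all its members. We need a form of Birkhoff's representation theorem [1].

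**Lemma 2.8.** [⋆] *If $\mathcal L$ is a lattice of subsets of $U$, then $\mathcal L$ consists of exactly the subsets of $U$ that satisfy $\mathrm{cl}(\mathcal L)$.*

*Proof.* [**of Theorem 1.1**] We process the clique tree from the leaves upwards. For every non-root node $i$ and every edge $e$ we compute $\mathrm{cl}(\mathcal P_i(e))$ and $\mathrm{cl}(\mathcal L_i(e))$, over the ground set $S_i^e$. At a node $i$ there are four steps, and at the root we perform only the first.

*Step 1.* For every edge $e=ab$, form the system $\Phi_i(e)$ consisting of

- the clauses $x\in X$ for $x\in K_i^e\setminus N(b)$,
- the clauses $x\notin X$ for $x\in K_i^e\setminus N(a)$, and
- the clauses of $\mathrm{cl}(\mathcal L_j(e))$ for all children $j$.

By Lemmas 2.6–2.8, the solutions of $\Phi_i(e)$ are exactly the members of $\mathcal F_i(e)$. Start from the elements required to be in $X$ and follow the implications. If the system contains the clause "false", or the search reaches a forbidden element, there is no solution. Otherwise the search yields the least solution.

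*Step 2.* For every $e$ and every $x\in S_i^e$, use the same search to find the least solution of $\Phi_i(e)$ containing $x$, if there is one. This determines $\mathrm{cl}(\mathcal P_i(e))$. If $\Phi_i(e)$ has no solution, every clause holds. Otherwise "false" does not hold, and

- $x\in X$ holds exactly when $x$ is in the least solution;
- $x\notin X$ holds exactly when no solution contains $x$;
- $x\in X\Rightarrow y\in X$ holds exactly when no solution contains $x$, or the least one that does also contains $y$.

*Step 3.* For every vertex $c$ of $G$, decide whether $\mathrm{st}(S_i,c)$ is offered by $i$. To test a tree $A$, we try every edge $e$. By Observation 2.4(1) only one $e$-split of $S_i$ can have trace $A$, and it can be read off from $A$. We check that this set satisfies $\mathrm{cl}(\mathcal P_i(e))$ and that its trace is $A$. The test takes $O(m|S_i|^2)$ time per tree.

*Step 4.* By Observation 2.4(2), the answers of Step 3 determine $\mathcal E_i(e)$ for every $e$. By Lemma 2.6(2), we obtain $\mathrm{cl}(\mathcal L_i(e))$ by keeping the clauses of $\mathrm{cl}(\mathcal P_i(e))$ that hold for the at most two members of $\mathcal E_i(e)$.

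We answer "yes" exactly when some system at the root has a solution. In that case we construct windows from the root downwards. The window of a parent prescribes a trace $A$ that is offered by the child $j$. The test of Step 3 finds an edge $e$ and a set $X\in\mathcal P_j(e)$ with trace $A$. We extend $X$ to a solution of $\Phi_j(e)$ by one more search. Theorem 2.2 then turns the windows into a tree 3-spanner.

For the running time, note that $\sum_i|S_i|^2\le n\sum_i|K_i|=O(nm)$. For a fixed edge $e$, the systems $\Phi_i(e)$ thus have total size $O(nm)$. Each is searched $O(n)$ times, so Steps 1 and 2 take $O(n^2m^2)$ time over all edges. Step 3 takes time $O(nm\sum_i|S_i|^2)=O(n^2m^2)$. The remaining work is within the same bound. □

## 3 Tree 3-Spanner is Hard for General Graphs

Membership in NP is clear. For hardness we again use the separation property behind [8], now for a window around a single vertex $h$.

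Let $T$ be a spanning tree rooted at $h$. The *depth* of a vertex is its distance from $h$ in $T$. A *branch* is a component of $T-h$, and its *top* is its vertex of depth 1. The tree path between different branches passes through $h$, which gives the following.

**Observation 3.1.** *If $T$ is a tree 3-spanner and two adjacent vertices of $G$ lie in different branches, then their depths sum to at most 3.*

**Definition 3.2.** *A* selector *with* hub *$h$ consists of nine vertices, different from $h$, that form three triangles*
$$Q=\{q_1,q_2,q_3\},\qquad R=\{r_1,r_2,r_3\},\qquad Z=\{z_1,z_2,z_3\}.$$
*The only other edges on $Q\cup R\cup Z\cup\{h\}$ are*

- *$hq_j$, $hr_j$, $q_jr_j$ and $q_jz_j$ for $j=1,2,3$, and*
- *$r_iz_j$ for all $i\ne j$.*

*The vertices of $R\cup Z$ have no further neighbors in the graph. The hub and the vertices of $Q$ may have further neighbors.*

The triangle $Z$ has to hang in a single branch, and no possible top of that branch is adjacent to all of $Z$. Some $z_j$ therefore has depth at least 3, and this forces $q_j$ into the same branch. The next two lemmas show that this happens for at least one index, and that it can be arranged for exactly one index of our choice.

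**Lemma 3.3.** *Let $G$ contain a selector with hub $h$, and let $T$ be a tree 3-spanner of $G$ rooted at $h$. Then some $q_j$ has depth at least 2 and lies in a branch whose top belongs to the selector.*

*Proof.* No vertex of $Z$ is adjacent to $h$, so all three have depth at least 2. They are pairwise adjacent, so by Observation 3.1 they lie in one branch $B$. Let $\rho$ be the top of $B$.

Suppose that $\rho$ is not in the selector. Then $\rho$ has no neighbor in $R\cup Z$, so every vertex of $R\cup Z$ that lies in $B$ has depth at least 3. In particular this holds for all of $Z$. Each $r_i$ has a neighbor in $Z$, so $r_i$ lies in $B$ by Observation 3.1. As $r_i$ is adjacent to $h$, its depth is exactly 3.

The parent of $r_i$ is then a vertex of $B$ of depth 2. It is neither $h$ nor a vertex of $R\cup Z$, so it is $q_i$. Thus the tree path from $r_1$ to $r_2$ is $r_1q_1\rho\, q_2r_2$, which has length 4. This is impossible, since $r_1r_2$ is an edge.

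Hence $\rho$ is in the selector. It is adjacent to $h$, so $\rho\in Q\cup R$. No vertex of $Q\cup R$ is adjacent to all of $Z$, so we can choose $j$ such that $\rho$ is not adjacent to $z_j$. Then $z_j$ has depth at least 3, and by Observation 3.1 its neighbor $q_j$ lies in $B$. Finally $q_j\ne\rho$, because $q_j$ is adjacent to $z_j$ and $\rho$ is not. So $q_j$ has depth at least 2. □

For $j\in\{1,2,3\}$, let $i<l$ be the other two indices. Let $T_j$ be the tree on the selector and its hub with the nine edges
$$hr_j,\quad hq_i,\quad hq_l,\quad r_jq_j,\quad r_jr_i,\quad r_jr_l,\quad r_jz_i,\quad r_jz_l,\quad z_iz_j.$$
All of these are edges of the graph.

**Lemma 3.4.** *In $T_j$, rooted at $h$, the vertex $q_j$ has depth 2 and the other vertices of $Q$ have depth 1. The vertex $z_j$ has depth 3 and all other vertices have depth at most 2. The tree has diameter 4, and any two of its vertices that are adjacent in the graph are at distance at most 3 in $T_j$.*

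*Proof.* The depths can be read from the list of edges. The vertices $z_j$, $q_i$ and $q_l$ are at distance 2 from $r_j$ in $T_j$, and all other vertices are within distance 1 of $r_j$. Since $q_i$ and $q_l$ are at distance 2 from each other, the only pairs at distance more than 3 are $\{z_j,q_i\}$ and $\{z_j,q_l\}$. Both are at distance 4, and neither is an edge. □

*Proof.* [**of Theorem 1.2**] We reduce from 3-SAT, encoding consistency by conflict edges in the manner of Karp [12]. Let $\varphi$ be a formula with three literals in each clause. The graph $G_\varphi$ has a vertex $h$ and one selector with hub $h$ for every clause. In each selector, $q_j$ stands for the $j$-th literal of the clause. Two $Q$-vertices of different selectors are joined by a *conflict edge* if their literals are complementary.

Suppose that $G_\varphi$ has a tree 3-spanner, and root it at $h$. In every selector pick a vertex $q_j$ as in Lemma 3.3. The picked vertices have depth at least 2. They lie in pairwise different branches, because the tops of these branches belong to different selectors. By Observation 3.1 no two of them are adjacent. We have thus picked one literal from every clause with no two complementary, and $\varphi$ is satisfiable.

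Conversely, fix a satisfying assignment. In every selector choose a vertex $q_j$ whose literal is true, and take the tree $T_j$. Let $T$ be the union of these trees. It is a spanning tree of depth 3, so its diameter is at most 6. At most one end of a conflict edge is chosen, so the depths of its ends sum to at most 3. With Lemma 3.4, this shows that $T$ is a tree 3-spanner.

It remains to check that $D_T(x,y)\le D_{G_\varphi}(x,y)+2$ for all $x,y$. This is clear if $D_T(x,y)\le3$. If $D_T(x,y)=4$, it holds because $x$ and $y$ are not adjacent.

Suppose that $D_T(x,y)\ge5$. By Lemma 3.4, $x$ and $y$ lie in different selectors. By symmetry we may assume that $x=z_j$, where $q_j$ is the chosen vertex of its selector, and that $y$ has depth at least 2. All neighbors of $x$ are in its own selector, and among them only $q_j$ has neighbors in other selectors. Those neighbors are unchosen $Q$-vertices, which have depth 1. Hence $D_{G_\varphi}(x,y)\ge3$, which settles the case $D_T(x,y)=5$.

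If $D_T(x,y)=6$, then $y$ also has depth 3. A path of length 3 from $x$ to $y$ would then have a conflict edge between two chosen vertices as its middle edge. There is no such edge, so $D_{G_\varphi}(x,y)\ge4$. □

A formula with $s$ clauses gives a graph with $9s+1$ vertices. By the sparsification lemma [11], TREE 3-SPANNER therefore has no $2^{o(n)}$ time algorithm unless the Exponential Time Hypothesis fails.

## 4 Graphs without Long Induced Cycles

Conflict edges can create long induced cycles. To avoid them, we let the selectors communicate through a single clique, which is divided between the two centers of a double star as in Section 2.

We reduce from 2-coloring of 3-uniform hypergraphs, which is NP-complete [13]. The input is a set $Y$ with a family of three-element subsets, called triples. The question is whether $Y$ can be colored red and blue so that every triple receives both colors. We construct a graph $G$ as follows.

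- Add two vertices $u$ and $v$, and make $K=Y\cup\{u,v\}$ a clique.
- Add two paths $uabv$ and $ua'b'v$ with new inner vertices. Forcing an edge by parallel paths is a standard device from [5].
- For every triple $\{y_1,y_2,y_3\}$, add one selector with hub $u$ and one with hub $v$. In both selectors join $q_j$ to $y_j$ for $j=1,2,3$.

**Lemma 4.1.** [⋆] *The graph $G$ is 4-chordal.*

**Lemma 4.2.** *If $Y$ has a coloring in which every triple receives both colors, then $G$ has a tree 3-spanner.*

*Proof.* Take the edges $uv$, $ua$, $ua'$, $vb$ and $vb'$. Attach the red vertices to $u$ and the blue vertices to $v$. So far we have a double star, which spans every edge of $K$ and of the two paths by a path of length at most 3.

In a selector with hub $u$, choose $j$ such that $y_j$ is red and add $T_j$. In a selector with hub $v$, choose $j$ such that $y_j$ is blue and add $T_j$. The result is a spanning tree.

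Lemma 3.4 handles the edges on a selector and its hub. For the chosen index $j$, the vertices $q_j$ and $y_j$ are at tree distance 2 and 1 from the hub. For any other index $i$, the vertices $q_i$ and $y_i$ are at tree distance 1 and at most 2 from the hub. So the ends of every edge from $Q$ to $Y$ are also at tree distance at most 3. □

**Lemma 4.3.** *If $G$ has a tree 3-spanner $T$, then $Y$ has a coloring in which every triple receives both colors.*

*Proof.* We first show that $uv\in E(T)$. The two added paths form a cycle, so one of them, say $uabv$, has an edge outside $T$. This edge and the tree path between its ends form a cycle of length at most 4. Since $a$ and $b$ have degree 2, that cycle contains the whole path $uabv$. It must be closed by the edge $uv$, so $uv\in E(T)$.

Color a vertex of $Y$ red if it lies in the component of $T-uv$ containing $u$, and blue otherwise. Consider a triple $\{y_1,y_2,y_3\}$ and root $T$ at $u$. All blue vertices lie in the branch with top $v$ and have depth at least 2.

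Apply Lemma 3.3 to the selector of the triple with hub $u$. It gives a vertex $q_j$ of depth at least 2 in a branch whose top is not $v$. By Observation 3.1, its neighbor $y_j$ is not blue. So the triple contains a red vertex. The same argument with $T$ rooted at $v$ shows that it contains a blue vertex. □

The graph $G$ can be constructed in polynomial time, so Lemmas 4.1–4.3 prove Theorem 1.3.

## 5 Concluding Remarks and Open Problems

We have shown that TREE 3-SPANNER is NP-complete, and located two exact thresholds. The problem becomes hard when the permitted diameter of the tree rises from 5 to 6, and when induced cycles of length 4 are allowed in the graph.

Sections 2 and 4 explain the second threshold. A part of a chordal graph can restrict the division of a clique between two centers only to a lattice. A selector demands that at least one of three vertices go to a given center, and this condition is not closed under intersection. There is little room to extend the algorithm through tree decompositions either: the graphs of Section 4 have one in which a single bag is a clique and every other bag has at most 13 vertices.

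Two questions remain.

- Is TREE 3-SPANNER fixed parameter tractable when parameterized by the number of vertices whose deletion makes the graph chordal?
- What is its complexity on $K_6$-minor-free graphs? On this class TREE $t$-SPANNER is NP-complete for every $t\ge4$ [6].

## 6 Appendix

**Proof of Observation 2.4.** Every $x\in S^e$ is a leaf of $W(S,e,X)$. The trace contains $x$ and has at least two vertices, so it contains the unique edge at $x$. This edge is $ax$ exactly when $x\in X$, which proves part 1.

If $X=S^e$, then $W(S,e,X)$ is a star with center $a$. Since $|S|\ge2$, its smallest subtree containing $S$ is $\mathrm{st}(S,a)$. The case $X=\emptyset$ is symmetric. This proves part 2.

If $X$ is not extreme, take $x\in X$ and $y\in S^e\setminus X$. The trace contains the path $xaby$, so both $a$ and $b$ have degree at least 2 in it. In $W(S,e',X')$ only the ends of $e'$ can have degree at least 2. Hence $e'=e$, and part 1 gives $X'=X$. □

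**Proof of Lemma 2.8.** This is the classical argument [1, 14]. Every member of $\mathcal L$ satisfies $\mathrm{cl}(\mathcal L)$ by definition. Conversely, let $X\subseteq U$ satisfy $\mathrm{cl}(\mathcal L)$. Then "false" is not in $\mathrm{cl}(\mathcal L)$, so $\mathcal L$ is nonempty. The intersection $M$ of all its members belongs to $\mathcal L$. For each $y\in M$ the clause $y\in X$ is in $\mathrm{cl}(\mathcal L)$, so $M\subseteq X$.

Let $x\in X$. The clause $x\notin X$ is not in $\mathrm{cl}(\mathcal L)$, so some member of $\mathcal L$ contains $x$. The intersection $M_x$ of all such members belongs to $\mathcal L$. For each $y\in M_x$ the clause $x\in X\Rightarrow y\in X$ is in $\mathrm{cl}(\mathcal L)$, so $M_x\subseteq X$. Therefore $X=M\cup\bigcup_{x\in X}M_x$, and this set belongs to $\mathcal L$. □

**Proof of Lemma 4.1.** Suppose that $C$ is an induced cycle of length at least 5. It meets any clique in at most two vertices, and two such vertices are consecutive on $C$. Hence $C-K$ is connected, has at least three vertices, and lies in one component of $G-K$. This component must be a selector. By symmetry assume that its hub is $u$, and let $\{y_1,y_2,y_3\}$ be its triple. Every vertex of $C$ in $K$ has a neighbor on $C$ in the selector, so it is one of $u,y_1,y_2,y_3$.

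Suppose that $C$ contains $y_j$. The only neighbor of $y_j$ in the selector is $q_j$, so $C$ contains a path $q_jy_jw$ with $w\in K$. We have $w\ne u$, since $u$ is adjacent to $q_j$. So $w=y_i$ for some $i\ne j$, and the next vertex of $C$ is $q_i$. The edge $q_iq_j$ closes a cycle of length 4, a contradiction.

Suppose next that $u$ is the only vertex of $C$ in $K$. Its two neighbors on $C$ are non-adjacent vertices of $Q\cup R$, so they are $q_i$ and $r_j$ with $i\ne j$. The remaining vertices of $C$ are not adjacent to $u$, and hence lie in $Z$. Thus $q_i$ is followed by $z_i$. The edge $z_ir_j$ closes a cycle of length 4, a contradiction.

Finally suppose that $C$ lies in $Q\cup R\cup Z$. It has at least five vertices, so it meets each of the three triangles in an arc of one or two vertices. The arc in $Q$ is joined to the arc in $Z$ by an edge $q_iz_i$, and to the arc in $R$ by an edge $q_jr_j$. If $i\ne j$, then $q_iq_jr_jz_i$ is a cycle of length 4 on vertices of $C$, which is impossible. If $i=j$, then the arc in $Q$ is the single vertex $q_i$, and the other two arcs have two vertices each. So $C=q_ir_ir_lz_pz_i$ with $l\ne i$ and $p\ne i$, and $r_lz_i$ is a chord. This contradiction completes the proof. □
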